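\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\O{\mathcal O}
\def\m{\mathfrak m}
\def\gl{\mathfrak{gl}}

\begin{document}

\title[Transcendental potentials]{Hodge decompositions and transcendental potentials on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

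\begin{abstract}
We show that on every projective Calabi--Yau threefold there are three objects whose quiver potential cannot be made polynomial, or even algebraic, by changing variables and adding massive arrows. The same is true of a polystable vector bundle on an abelian threefold. The corresponding Dolbeault algebras therefore have no finite-dimensional Frobenius models.
\end{abstract}

\maketitle

\section{Introduction}

A finite collection of stable sheaves on a Calabi--Yau threefold, or more generally a simple collection in its derived category, determines a quiver with potential. The potential governs the deformations of all direct sums of members of the collection at once. This fact is the starting point of the approach of Kontsevich and Soibelman to Donaldson--Thomas theory \cite{KS}.

The potential is extracted from a cyclic minimal model of the Dolbeault algebra. Such models were constructed in \cite{Pol, Laz, Kaj}. Chuang and Lazarev \cite{CL} isolated the mechanism: a contracting homotopy which is self-adjoint for the trace pairing, an \emph{abstract Hodge decomposition}, makes the usual sums over trees cyclically invariant. Infinitely many trees contribute, so the outcome is a noncommutative power series. On the other hand, much of the theory of quivers with potential, for instance \cite{DM}, is developed for polynomials. This raises the following algebraicity problem.

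\begin{quote}
\emph{Is the potential of a simple collection on a projective Calabi--Yau threefold always equivalent to a polynomial one, if we allow formal changes of variables and extra arrows entering through a non-degenerate quadratic term?}
\end{quote}

Several results point towards a positive answer. Toda \cite{Tod} proved that the potentials of sheaves converge, and the calculus of such analytic potentials was developed in \cite{HK}. Hua and Zhou \cite{HZ} proved that a potential with finite-dimensional Jacobi algebra is equivalent to a polynomial. The Darboux theorems of \cite{BBJ, BBBJ} give an algebraic critical chart at each point of the moduli stack, that is, for one dimension vector at a time. In the commutative setting, finite-dimensional Poincar\'e duality models exist in the simply connected case \cite{LS}, and for connected algebras of finite type in odd dimension \cite{Haj}. We have not seen either answer stated as a conjecture, and to our knowledge the problem has remained open.

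We prove that the answer is negative on \emph{every} projective Calabi--Yau threefold $Y$. For a point $y$ and a very ample line bundle $L$, the collection $(\O_y,\O_Y[2],L[1])$ is a counterexample. If $H^1(Y,\O_Y)=0$, then not even its Jacobi algebra comes from a polynomial potential. A second counterexample to the problem is a polystable sum of three line bundles on the cube of an elliptic curve, so convergence cannot be improved to algebraicity in Toda's theorem.

We use the method of \cite{CL} twice. On the Dolbeault algebra it produces the potential. On a hypothetical finite-dimensional model it shows that the sum over trees solves a finite system of polynomial equations. We then attach to a potential a three-form and a bilinear map, and show that for a geometric family these are incompatible with any such system.

That an algebra defined by a potential has an \emph{exact} Calabi--Yau structure is the basis of Davison's proof \cite{Dav} that group algebras of hyperbolic manifolds are not of this kind. His obstruction vanishes on completion, where a potential always exists \cite{VdB}. The new point here is that a completed algebra can remember the function field of a moduli space, and exactness can be tested over that field. The passage from noncommutative polynomials to differential forms which we use goes back to the Fedosov product, see \cite{FS}. Forms on moduli spaces defined by traces of Yoneda products are classical, see \cite{KM}.

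The rest of the introduction fixes notation and outlines the argument for the quintic. Section 2 relates finite models, algebraic potentials and polynomial potentials. Section 3 studies the three-form. Section 4 proves the main theorem.

\subsection{Notation and conventions}
We work over $\C$ with cohomological $\mathbb Z$-gradings. A Calabi--Yau threefold is a connected smooth projective threefold with trivial canonical bundle. For a finite set $I$ put $K=\C^I$. An $A_\infty$-algebra $B=\bigoplus B_{ij}$ over $K$ means a cohomologically unital $A_\infty$-category with object set $I$ and finite-dimensional cohomology. Morphisms are the identity on $I$. Recall that quasi-isomorphisms have quasi-inverses. We compose paths and morphisms from left to right. Signs follow the shifted convention, in which elements of degree one behave as even elements.

A \emph{simple collection} $S=(S_i)_{i\in I}$ in $D^b(Y)$ is one with $\Ext^{<0}(S_i,S_j)=0$ for all $i,j$, $\Hom(S_i,S_j)=0$ for $i\ne j$, and $\Hom(S_i,S_i)=\C$. We also write $S$ for the direct sum of its members.

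\subsection{The quintic}
Let $Y\subset\mathbb P^4$ be a smooth quintic and $S=(\O_y,\O_Y[2],\O_Y(1)[1])$. The quiver has three loops $x_1,x_2,x_3$ at the vertex $0$, and arrows
\[
c:0\to1,\qquad a_0,\ldots,a_4:1\to2,\qquad b:2\to0 .
\]
Any potential on it has the form
\begin{equation}\label{shape}
W=W_0(x)+\sum_\alpha \varphi_\alpha(x)\,c\,a_\alpha b+(\text{terms containing at least two letters } a).
\end{equation}
For the potential of $S$, the loops become formal coordinates on $Y$ at $y$ once they are made to commute. The series $\varphi_\alpha$ then become the homogeneous coordinates of $\mathbb P^4$, up to a common factor, and $W_0$ encodes the holomorphic volume form.

Suppose that $W$ were a polynomial. The first observation would make the $x_i$ algebraic functions on $Y$. The second would give the volume form a primitive which is polynomial in the $x_i$. But the volume form has no algebraic primitive. The work lies in making this argument independent of all choices, including the addition of arrows.

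\section{Algebraic potentials}

\subsection{Definitions}
\begin{defi}
An $A_\infty$-algebra $B$ over $K$ is \emph{admissible} if $H^{<0}(B)=0$ and $H^0(B)=K$. It is \emph{cyclic} if it carries a graded symmetric form of degree $-3$, pairing $B_{ij}$ only with $B_{ji}$ and non-degenerate on cohomology, such that the tensors
\[
w_n(v_1,\ldots,v_n)=\langle m_{n-1}(v_1,\ldots,v_{n-1}),v_n\rangle,\qquad n\geq2,
\]
are cyclically invariant. A cyclic algebra is \emph{finite} if it is finite dimensional, its form is non-degenerate, and $m_n=0$ for large $n$.
\end{defi}

A \emph{potential} on a finite quiver $Q$ is a formal linear combination of cycles of length at least two, taken up to rotation. It is \emph{reduced} if all these cycles have length at least three. Two potentials are \emph{right equivalent} if they correspond under an isomorphism of completed path algebras fixing the vertices. The \emph{Jacobi ideal} of $W$ is the closed ideal generated by its cyclic derivatives, and $\Jac(W)$ is the quotient by it.

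Let $B$ be admissible, cyclic and minimal, the last meaning that $m_1=0$. Choose a basis $e_a$ of $B^1$ adapted to the blocks $B_{ij}$, and let $Q$ be the quiver with the dual arrows $x_a$. With $X=\sum x_ae_a$, the \emph{potential of $B$} is the reduced potential
\[
W=\sum_{n\geq3}\frac1n\,w_n(X,\ldots,X).
\]

We need two standard facts.
\begin{enumerate}
\item Every potential $P$ is right equivalent to the sum of a reduced potential $W$ and a non-degenerate quadratic potential in a disjoint set of arrows. We call $W$ a \emph{reduced part} of $P$. One has $\Jac(P)\cong\Jac(W)$. See \cite[Theorem 4.6]{DWZ}; for quivers with loops this is the decomposition theorem of \cite{Kaj}.
\item A potential $P$ defines an admissible cyclic algebra $B(P)$, Koszul dual to its completed Ginzburg algebra. It lies in degrees $0$ to $3$, has $B(P)^0=K$ and a non-degenerate form, and $B(P)^1$ is dual to the span of the arrows. On $B(P)^1$ one has $P=\sum_{n\geq 2}\frac1nw_n(X,\ldots,X)$. If $P$ is a polynomial then $B(P)$ is finite. If $W$ is a reduced part of $P$ then $B(W)$ and $B(P)$ are quasi-isomorphic. See \cite[Section 8.1]{KS} and \cite[Section 2]{KY}.
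\end{enumerate}

\begin{defi}\label{alg}
Let $W$ be a reduced potential on a quiver with arrows $x$.
\begin{enumerate}
\item $W$ is \emph{stably polynomial} if it is a reduced part of a polynomial potential.
\item $W$ is \emph{algebraic} if $W=p(x,y(x))$ for the following data. There are finitely many new arrows $y_j$, a polynomial potential $p(x,y)$, and polynomials $p_j(x,y)$ made of paths of length at least two parallel to $y_j$. The series $y(x)$ is the unique solution without constant term of the system $y_j=p_j(x,y)$.
\end{enumerate}
\end{defi}

The first property is invariant under right equivalence. The second is the notion of an algebraic series from the theory of context-free languages \cite{CS}, adapted to quivers.

\begin{lem}\label{lagrange}
An algebraic potential is stably polynomial.
\end{lem}

\begin{proof}
Add arrows $\lambda_j$ opposite to the $y_j$, and put
\[
P=p(x,y)+\sum_j\lambda_j\bigl(y_j-p_j(x,y)\bigr).
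\]
The substitution $z_j=y_j-p_j(x,y)$ is invertible, and $y=y(x)$ when $z=0$. Hence, up to rotation, $p(x,y)=W+\sum_jq_j(x,z)z_j$ for some series $q_j$ without constant term. The invertible substitution $\lambda_j\mapsto\lambda_j-q_j$ now turns $P$ into $W+\sum_j\lambda_jz_j$.
\end{proof}

\subsection{Sums over trees}
A \emph{Hodge decomposition} of a cyclic algebra $B$ is a pair of operators $s,t$ of degrees $-1,0$ which preserve the blocks, are graded self-adjoint, and satisfy
\[
sm_1+m_1s=1-t,\qquad t^2=t,\qquad s^2=st=ts=m_1t=tm_1=0 .
\]
These are the harmonious decompositions of \cite{CL}. The subspace $\im s$ is isotropic and orthogonal to $\im t$. We use the following results of \cite[Theorems 2.7 and 4.2]{CL}.

\begin{theorem}[Chuang--Lazarev]\label{CLthm}
A finite cyclic algebra has a Hodge decomposition. For any cyclic algebra $B$ with a Hodge decomposition, summation over planar rooted trees makes $\im t$ a minimal cyclic algebra quasi-isomorphic to $B$. Here the vertices of a tree carry the operations $m_n$ with $n\geq2$, its inner edges carry $-s$, and its extremities carry $t$.
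\end{theorem}

To obtain operators which preserve the blocks, one decomposes each $B_{ii}$ and each pair of mutually dual complexes $B_{ij}$, $B_{ji}$ separately.

\begin{prop}\label{trees}
If $B$ is admissible and finite, the potential of its minimal model $\im t$ is algebraic.
\end{prop}

\begin{proof}
Choose bases $e_a$ of $(\im t)^1$ and $e'_j$ of $(\im s)^1$, with dual arrows $x_a$ and $y_j$. Put $X=\sum x_ae_a$, $X'=\sum y_je'_j$ and $Z=X+X'$. The expressions
\[
N=\sum_{n\geq2}m_n(Z,\ldots,Z),\qquad p=\sum_{n\geq2}\frac1n\,w_n(Z,\ldots,Z)
\]
are polynomials in $x$ and $y$. The equation $X'=-sN$ is a system as in Definition \ref{alg}, and solving it by iteration generates the trees of Theorem \ref{CLthm}. So on the solution $y(x)$, the element $tN$ is the sum of the operations of the minimal model evaluated on $X$.

The cyclic derivatives of $p$ are the pairings of $m_1Z+N$ with the basis vectors. On the solution,
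\[
m_1Z+N=-m_1sN+N=tN+sm_1N .
\]
This is orthogonal to $\im s$, so the derivatives with respect to the $y_j$ vanish. Its pairing with $e_a$ is $\langle tN,e_a\rangle$, which is the cyclic derivative $\partial_{x_a}W$ of the potential $W$ of the minimal model. By the chain rule, $p(x,y(x))$ and $W$ have the same cyclic derivatives. Hence they are equal.
\end{proof}

\begin{example}\label{dolb}
Let $S$ be a simple collection on a Calabi--Yau threefold $Y$, represented by bounded complexes of vector bundles. The Dolbeault algebra of their endomorphisms computes $\RHom(S,S)$ and is admissible. Integration of the supertrace against a holomorphic volume form makes it cyclic, and Hermitian metrics give it a Hodge decomposition \cite[Example 2.9]{CL}. So it has a minimal cyclic model.

By a \emph{potential of $S$} we mean the potential of any minimal cyclic algebra quasi-isomorphic to $\RHom(S,S)$. We do not ask the quasi-isomorphism to respect the forms.
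\end{example}

\section{The three-form of a cyclic algebra}

From now on $I=\{0,1,2\}$. Let $R=\C[[x_1,x_2,x_3]]$, with maximal ideal $\m$, fraction field $F$ and partial derivatives $\partial_i$.

\subsection{Twisting one vertex}
A \emph{chart} of an admissible algebra $B$ is a solution $\xi\in B^1_{00}\hat\otimes\m$ of the Maurer--Cartan equation $\sum_{n\geq1}m_n(\xi,\ldots,\xi)=0$ such that the cocycles $\partial_i\xi(0)$ give a basis of $H^1(B)_{00}$.

Inserting $\xi$ in all positions defines twisted operations $m_n^\xi$ on $B\hat\otimes R$. Let $\E$ be the cohomology of the twisted algebra, tensored with $F$. It is a finite-dimensional unital graded $F$-algebra, with the following properties.
\begin{itemize}
\item Differentiating the Maurer--Cartan equation shows that $\partial_i\xi$ is a twisted cocycle. We write $\kappa_i\in\E^1_{00}$ for its class.
\item For $i,j\neq0$ the differential on $B_{ij}$ is unchanged, so $\E_{ij}=H(B)_{ij}\otimes F$. We call these blocks \emph{constant}.
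\item A quasi-isomorphism $g$ sends $\xi$ to the chart $g_*\xi=\sum g_n(\xi,\ldots,\xi)$. The twisted morphism is a quasi-isomorphism, as one sees from the $\m$-adic filtration. The resulting isomorphism of algebras $\E$ preserves the classes $\kappa_i$, and is defined over $\C$ on the constant blocks.
\end{itemize}

\begin{defi}\label{pair}
Suppose that $H^3(B)_{ii}$ is one-dimensional for every $i$. A \emph{trace} on $\E$ is an $F$-linear map $\tr:\E^3\to F$ such that $(u,v)\mapsto\tr(uv)$ is a perfect graded symmetric pairing, and $\tr$ takes complex values on $H^3(B)_{22}$. Given a trace, the \emph{pair} $(\omega,\mu)$ of the chart consists of the form
\[
\omega=\tr(\kappa_1\kappa_2\kappa_3-\kappa_1\kappa_3\kappa_2)\,dx_1\wedge dx_2\wedge dx_3
\]
and the multiplication map
\[
\mu:\E^1_{20}\otimes\E^1_{01}\longrightarrow H^2(B)_{21}\otimes F .
\]
The pair is \emph{exact} if there is a finitely generated subfield $F'\subset F$ of transcendence degree three over $\C$ such that
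\begin{enumerate}
\item in suitable bases of $\E^1_{20}$ and $\E^1_{01}$, the map $\mu$ takes basis vectors to $H^2(B)_{21}\otimes F'$;
\item $\omega=d\beta$, where $\beta$ is a finite sum of forms $f\,dg\wedge dh$ with $f,g,h\in F'$.
\end{enumerate}
\end{defi}

\begin{lem}\label{invariance}
If $\mu\neq0$, then $\omega$ is independent of the trace up to a non-zero complex factor. Exactness of a pair with $\mu\neq0$ is therefore invariant under quasi-isomorphisms, and under automorphisms of $R$.
\end{lem}

\begin{proof}
Let $\tr$ and $\tr'$ be traces. On the line $\E^3_{22}$ we have $\tr'=c\tr$ with $c\in\C^\times$. Since $\mu\neq0$, there is a non-zero $u\in\E^1_{20}$. Choose $v\in\E^2_{02}$ with $\tr(uv)=1$. By symmetry,
\[
\tr(vu)=1,\qquad \tr'(vu)=\tr'(uv)=c .
\]
By semicontinuity $\dim\E^3_{00}\leq1$, so $vu$ spans this space and $\tr'=c\tr$ on it. The remaining assertions follow from the properties of $\E$ listed above and the chain rule.
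\end{proof}

Suppose that $B$ is cyclic and finite dimensional, with non-degenerate form. The twisted operations are again cyclic, so the form descends to a perfect invariant pairing on $\E$, and pairing with the unit is a trace. For $z,u,v,w\in B^1_{00}$ put
\begin{equation}\label{tau}
\tau_z(u,v,w)=\sum_{i,j,k\geq0}w_{i+j+k+3}(u,z^{\otimes i},v,z^{\otimes j},w,z^{\otimes k}),\qquad
\tilde\omega_z(u,v,w)=\tau_z(u,v,w)-\tau_z(u,w,v).
\end{equation}
The tensor $\tau_z$ is cyclically invariant, so $\tilde\omega$ is a formal three-form on $B^1_{00}$. Since $\tau_\xi(u,v,w)=\langle m_2^\xi(u,v),w\rangle$, we have $\omega=\xi^*\tilde\omega$ up to an overall sign.

Suppose in addition that $B$ is minimal, with potential $W$. A chart exists exactly when there are three loops at $0$ and the part $W_0$ of $W$ involving only these loops has zero abelianization. In that case every chart differs from the tautological one, $\sum x_ie_i$, by an automorphism of $R$.

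The pair of the tautological chart depends only on $W$. For $\omega$ this is formula (\ref{tau}). For $\mu$, note that $\E^1_{20}$ and $\E^1_{01}$ are kernels of twisted differentials from degree one to degree two. Thus $\mu$ involves only operations with inputs of degree one, and these are determined by $W$. We may therefore speak of the \emph{pair of $W$}.

\begin{prop}\label{exact}
Let $W$ be a stably polynomial potential whose pair is defined and has $\mu\neq0$. Then this pair is exact.
\end{prop}

\begin{proof}
Let $W$ be a reduced part of the polynomial $P$, and put $B=B(P)$. Transport the tautological chart of $B(W)$ to a chart $\xi$ of $B$. By Lemma \ref{invariance}, it suffices to show that the pair of $\xi$ is exact.

As $B$ is finite, the Maurer--Cartan equation defines a closed subscheme $Z$ of the affine space $B^1_{00}$. The differential vanishes on $B^0=K$, so the tangent space $\Ker m_1$ of $Z$ at the origin is $H^1(B)_{00}$, which has dimension three. The chart gives a homomorphism $\hat\O_{Z,0}\to R$ which is bijective on cotangent spaces. Since $R$ is regular, this is an isomorphism.

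Let $F'\subset F$ be the fraction field of $\O_{Z,0}$. It is finitely generated of transcendence degree three, and it contains the coordinates of $\xi$. The twisted operations are finite sums, so they are defined over $F'$. This gives condition (1).

The form $\tilde\omega$ has polynomial coefficients. We claim that it is closed on all of $B^1_{00}$. Let $\sigma_z$ be the four-linear form defined like $\tau_z$. The derivative of $\tau_z(u,v,w)$ in a direction $r$ is
\[
\sigma_z(u,r,v,w)+\sigma_z(u,v,r,w)+\sigma_z(u,v,w,r).
\]
So $d\tilde\omega$ is a multiple of the antisymmetrization of $\sigma_z$. This vanishes, because $\sigma_z$ is invariant under a four-cycle, which is an odd permutation. A closed polynomial form on an affine space has a polynomial primitive. Pulling it back by $\xi$ gives condition (2).
\end{proof}

\subsection{Dependence on the Jacobi algebra}
Let $Q_N$ be the quiver with loops $x_1,x_2,x_3$ at $0$, and arrows $c:0\to1$, $a_0,\ldots,a_N:1\to2$ and $b:2\to0$. A potential $W$ on $Q_N$ has the form (\ref{shape}). Let $f_\alpha\in R$ be the abelianization of $\varphi_\alpha$. If the pair of $W$ is defined, the spaces $\E^1_{20}$ and $\E^1_{01}$ are lines, and $\mu$ is the vector $f=(f_0,\ldots,f_N)$.

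\begin{prop}\label{jacobi}
Let $W$ be a potential on $Q_N$ with pair $(\omega,f)$. Assume that $\omega$ does not vanish at the origin, and that $f$ is not an $F$-multiple of a constant vector. If $W'$ has the same Jacobi ideal as $W$, then its pair is defined and equals $(v\omega,vf)$ for some $v\in\C^\times$.
\end{prop}

\begin{proof}
Let $J$ be the common Jacobi ideal. Kill all arrows except the loops, and abelianize. The image of $J$ is zero, so the abelianization of $W'_0$ vanishes. Hence the pair $(\omega',f')$ of $W'$ is defined.

First consider series of paths from $2$ to $1$, modulo the arrows $a_\alpha$. They have the form $b\,h(x)\,c$, and we send such a series to the abelianization of $h$. The derivatives $\partial_bW$ and $\partial_cW$ vanish modulo the $a_\alpha$. The derivatives $\partial_{x_i}W$ contribute zero after abelianization. The derivative $\partial_{a_\alpha}W$ contributes $f_\alpha$, and it cannot be prolonged on either side without using an arrow $a_\beta$. So the image of $J$ is the complex span $\mathcal V$ of the $f_\alpha$. By the same argument, the $f'_\alpha$ span $\mathcal V$.

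Next consider closed paths at $0$. They form the completed free algebra on the $x_i$ and the elements $\eta_\alpha=ca_\alpha b$. Let $\Omega^2$ be the module of formal two-forms, and put $\mathcal M=\Omega^2\oplus R^{N+1}$. Give $R\oplus\mathcal M$ the associative product
\[
(g,m)(h,n)=\bigl(gh,\;gn+hm+\tfrac12\,dg\wedge dh\bigr).
\]
Let $\pi$ be the continuous homomorphism to this algebra which sends $x_i$ to $x_i$, and $\eta_\alpha$ to the corresponding basis vector of $R^{N+1}$. It is surjective, and it kills every word containing two letters $\eta$.

The closed paths at $0$ in $J$ form the closed ideal generated by
\[
\partial_{x_i}W,\qquad(\partial_bW)b,\qquad c(\partial_cW),\qquad ca_\beta(\partial_{a_\alpha}W)a_\gamma b .
\]
The last of these is killed by $\pi$. The middle two go to $(0,f)\in\mathcal M$. To compute the first, note that $\pi$ sends a word in the $x_i$ to its abelianization plus half the sum of the terms obtained by replacing two of its letters, in order, by their differentials. By (\ref{tau}) this gives
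\[
\pi(\partial_{x_i}W)=\bigl(\tfrac12\iota_{\partial_i}\omega,\;\partial_if\bigr)\in\mathcal M,
\]
where we fix the overall sign by taking $\omega=\tilde\omega$. So the image of this part of $J$ is the $R$-submodule $\mathcal N\subset\mathcal M$ generated by $(0,f)$ and these three elements. The same submodule is obtained from $W'$.

The forms $\iota_{\partial_i}\omega$ are a basis of $\Omega^2$, so $\mathcal N\cap R^{N+1}=Rf$. Hence $f'=vf$ for some $v\in R$. Then $v\mathcal V=\mathcal V$. As $\mathcal V$ is non-zero and finite dimensional, $v$ is algebraic over $\C$, and so $v\in\C^\times$.

Finally, write $\omega'=u\omega$ with $u\in R$. Subtracting $u\,\pi(\partial_{x_i}W)$ from $\pi(\partial_{x_i}W')$ shows that $(v-u)\partial_if\in Rf$. By hypothesis, some $\partial_if$ is not proportional to $f$ over $F$. Therefore $u=v$.
\end{proof}

\section{Main theorem: potentials which are not algebraic}

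Let $S=(S_0,S_1,S_2)$ be a simple collection on a Calabi--Yau threefold $Y$. Let $M$ be a connected smooth projective threefold and $\mathcal S$ a perfect complex on $Y\times M$. Suppose that the fibre of $\mathcal S$ at a point $o\in M$ is $S_0$, and that the Kodaira--Spencer map $\kappa:T_oM\to\Ext^1(S_0,S_0)$ is bijective. A choice of local parameters identifies $\hat\O_{M,o}$ with $R$ and embeds the function field $\C(M)$ in $F$.

The relative Kodaira--Spencer map and the trace to $H^3(Y,\O_Y)\cong\C$ define a regular three-form on $M$,
\[
\omega_M(u,v,w)=\tr(\kappa_u\kappa_v\kappa_w-\kappa_u\kappa_w\kappa_v).
\]
Let $\mathcal S_{\rm gen}$ be the generic fibre of $\mathcal S$. Composition gives a map
\[
\mu_M:\Ext^1(S_2,\mathcal S_{\rm gen})\otimes\Ext^1(\mathcal S_{\rm gen},S_1)\longrightarrow\Ext^2(S_2,S_1)\otimes\C(M).
\]
Choose bases of the two spaces on the left, and a complex basis of $\Ext^2(S_2,S_1)$. Then $\mu_M$ becomes an array with entries in $\C(M)$. Let $\mathfrak g$ be the sum of the general linear Lie algebras, over $F$, of the two spaces on the left.

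\begin{defi}
The map $\mu_M$ is \emph{effective} if every $\C$-derivation $\delta$ of $F$ with $\delta\mu_M\in\mathfrak g\cdot\mu_M$ vanishes on $\C(M)$.
\end{defi}

This does not depend on the bases, and it implies $\mu_M\neq0$.

\begin{prop}\label{criterion}
Suppose that $\omega_M\neq0$ and that $\mu_M$ is effective. Then the pair of any potential of $S$ is defined, agrees with $(\omega_M,\mu_M)$ up to the changes allowed in Lemma \ref{invariance}, and is not exact.
\end{prop}

\begin{proof}
Represent $\mathcal S$ by a bounded complex of vector bundles. Over the infinitesimal neighbourhoods of $o$, the underlying smooth bundles can be trivialized compatibly in the direction of $M$. The total Dolbeault differential then differs from that of the central fibre by a Maurer--Cartan element $\xi$ of the Dolbeault algebra. The $\partial_i\xi$ represent the Kodaira--Spencer classes up to sign, so $\xi$ is a chart.

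By Dolbeault's theorem, GAGA and the theorem on formal functions, the algebra $\E$ of this chart is the Ext-algebra of $\mathcal S_{\rm gen}\oplus S_1\oplus S_2$, with scalars extended from $\C(M)$ to $F$. Serre duality provides a trace on it, and the resulting pair is $(\pm\omega_M,\mu_M)$. Transporting $\xi$ to a minimal cyclic model proves the first two assertions.

Suppose that the pair is exact, with subfield $F'$. Some change of the two bases over $F$ takes $\mu_M$ to an array with entries in $F'$. Let $\delta$ be a derivation of $F$ vanishing on $F'$. Applying it to this array gives $\delta\mu_M\in\mathfrak g\cdot\mu_M$, so $\delta$ vanishes on $\C(M)$. In characteristic zero this means that $\C(M)$ is algebraic over $F'$. Both fields are finitely generated of transcendence degree three, so their compositum $G$ is a finite extension of $\C(M)$.

The derivations $\partial_i$ preserve $\C(M)$, hence also $G$, and they commute with the field trace $G\to\C(M)$. We have $\omega_M=d\beta$, where $\beta$ has coefficients in $G$. Applying the field trace to these coefficients shows that $\omega_M$ has a rational primitive. So $\omega_M$ is exact on a non-empty Zariski open set $U\subset M$.

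Choose a smooth compactification of $U$ which dominates $M$ and has normal crossing boundary. By Deligne's theorem \cite[3.2.13--3.2.14]{Del}, the global logarithmic three-forms on it inject into $H^3(U,\C)$. The pull-back of $\omega_M$ is a non-zero such form, which is a contradiction.
\end{proof}

\begin{theorem}\label{main}\
\begin{enumerate}
\item Let $Y$ be any Calabi--Yau threefold, $y\in Y$ a point and $L$ a very ample line bundle. Then $S=(\O_y,\O_Y[2],L[1])$ is a simple collection, and no potential of $S$ is stably polynomial. In particular, none is right equivalent to a polynomial or an algebraic potential.
\item If moreover $H^1(Y,\O_Y)=0$, the Jacobi algebra of a potential of $S$ is not isomorphic, as a topological algebra, to the Jacobi algebra of any polynomial potential on any finite quiver.
\item Let $E$ be an elliptic curve and $Y=E\times E\times E$. Let $S_0,S_1,S_2$ be exterior products of line bundles on the factors, of multidegrees
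\[
(3,0,-3),\qquad(-3,3,0),\qquad(0,-3,3).
\]
Their sum is Gieseker polystable for the polarization of multidegree $(1,1,1)$, and no potential of this collection is stably polynomial.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Kodaira vanishing and Serre duality, each of the graded spaces $\Ext^*(S_0,S_1)$, $\Ext^*(S_1,S_2)$ and $\Ext^*(S_2,S_0)$ is concentrated in degree one. They are, respectively,
\[
\Ext^3(\O_y,\O_Y)\cong\C,\qquad H^0(Y,L),\qquad\Hom(L,\O_y)\cong\C .
\]
The three opposite spaces are concentrated in degree two. So $S$ is a simple collection.

Take $M=Y$, and let $\mathcal S$ be the structure sheaf of the diagonal. The Ext-algebra of a point is the exterior algebra on its tangent space, so $\omega_M$ vanishes nowhere.

We have $\Ext^2(S_2,S_1)=H^0(Y,L)^*$. The pairing of a value of $\mu_M$ with a section of $L$ is the trace of a composite
\[
\O_Y\to L\to\O_{y'}\to\O_Y[3],
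\]
where $y'$ is the generic point. By Serre duality this is the value of the section at $y'$, up to a non-zero factor independent of the section. Thus $\mu_M$ is the vector of homogeneous coordinates of the embedding defined by $L$. If $\delta\mu_M$ is proportional to $\mu_M$, then $\delta$ kills the ratios of these coordinates, and the ratios generate $\C(Y)$. So $\mu_M$ is effective. The assertion now follows from Propositions \ref{criterion} and \ref{exact} and Lemma \ref{lagrange}.

(2) There are now no loops at the vertices $1$ and $2$, so a potential $W$ of $S$ lives on $Q_N$, where $N+1=\dim H^0(Y,L)$. By the proof of (1) it satisfies the hypotheses of Proposition \ref{jacobi}.

Suppose that $\Jac(W)\cong\Jac(P)$ for a polynomial potential $P$, and let $W''$ be a reduced part of $P$. After an inner automorphism and a relabelling of vertices, the isomorphism $\Jac(W'')\cong\Jac(W)$ preserves the vertex idempotents. Lift the images of the arrows to the completed path algebra of $Q_N$. Both Jacobi ideals lie in the square of the arrow ideal, so this gives an isomorphism of completed path algebras which matches the Jacobi ideals.

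The image $W'$ of $W''$ is then a stably polynomial potential on $Q_N$ with the same Jacobi ideal as $W$. By Proposition \ref{jacobi}, its pair is a non-zero constant multiple of the pair of $W$. The former is exact by Proposition \ref{exact}, and the latter is not exact by Proposition \ref{criterion}. This is a contradiction.

(3) The three line bundles are pairwise non-isomorphic and have the same Hilbert polynomial $n(n^2-9)$. So they form a simple collection and their sum is polystable. Take $M=\Pic^0(Y)=\Pic^0(E)^3$, and let $\mathcal S$ be the twist of $S_0$ by a Poincar\'e bundle. The Ext-algebra of a line bundle on $Y$ is the exterior algebra on $H^1(Y,\O_Y)$, so $\omega_M\neq0$. It remains to show that $\mu_M$ is effective.

By Serre duality, $\mu_M$ is a trilinear form $T$ on the first cohomology groups of three line bundles, of multidegrees $(3,3,-6)$, $(-6,3,3)$ and $(3,-6,3)$. By the K\"unneth formula, $T=\pm T_1\otimes T_2\otimes T_3$. Up to the order of its arguments, $T_i$ is the multiplication tensor
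\begin{equation}\label{mult}
H^0(E,A)\otimes H^0(E,B)\otimes H^0(E,A\otimes B)^*\longrightarrow\C
\end{equation}
for two line bundles $A,B$ of degree three, and it depends only on the $i$th coordinate $m_i$ of $M$. The class of $A\otimes B^{-1}$ is a translate of $\pm m_1$, $\pm2m_2$ and $\pm m_3$ for $i=1,2,3$ respectively.

We first show that, for $A\not\cong B$, the isomorphism class of (\ref{mult}) determines $A\otimes B^{-1}$ up to finitely many possibilities; compare \cite{ATV}. Let $\ell$ be a functional on $H^0(A\otimes B)$ whose associated bilinear form has rank one. Then $\ell$ kills $H\cdot H^0(B)$ for a pencil $H\subset H^0(A)$.

If $H$ had no base point, the kernel of $H\otimes H^0(B)\to H^0(A\otimes B)$ would be $H^0(B\otimes A^{-1})=0$, by the base point free pencil trick. The map would then be bijective, forcing $\ell=0$. So $H=H^0(A(-q))$ for a point $q$. The same trick now gives a one-dimensional kernel, so the image is the five-dimensional space $H^0(A\otimes B(-q))$. Hence $\ell$ is a multiple of evaluation at $q$.

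The rank one locus is therefore the curve $E$, and the two factors of the rank one forms give its embeddings by $A$ and $B$. So the tensor determines $(E,A,B)$ up to isomorphism. As the automorphisms of $E$ act on $\Pic^0(E)$ through a finite group, the claim follows.

Let $D_i$ be a non-zero invariant vector field on the $i$th factor of $M$. Let $\mathfrak g_i$ be the sum of the general linear Lie algebras of the three arguments of $T_i$. Then
\begin{equation}\label{moves}
D_iT_i\notin\mathfrak g_i\cdot T_i\quad\text{over }F.
\end{equation}
Otherwise, by linear algebra, such a relation would hold with coefficients rational in $m_i$. Integrating it over a small disc would show that $T_i$ has constant isomorphism class there, contrary to the claim.

Now let $\delta$ be a derivation of $F$ with $\delta T\in\mathfrak g\cdot T$. On $\C(M)$ we have $\delta=\sum c_iD_i$ with $c_i\in F$. Choose an $F$-linear functional $\lambda$ on the space containing $T_2\otimes T_3$ such that $\lambda(T_2\otimes T_3)=1$, and apply $1\otimes\lambda$ to the relation. An endomorphism of one argument of $T$ is a sum of tensor products of endomorphisms of its factors. So $1\otimes\lambda$ maps $\mathfrak g\cdot T$ into $\mathfrak g_1\cdot T_1$. It maps $\delta T$ to $\pm c_1D_1T_1$ plus a multiple of $T_1$. By (\ref{moves}) we get $c_1=0$, and in the same way $c_2=c_3=0$. Thus $\mu_M$ is effective, and we conclude as in (1).
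\end{proof}

\begin{cor}\label{nofinite}
For the collections of Theorem \ref{main}, the algebra $\RHom(S,S)$ is not quasi-isomorphic over $K$ to any finite cyclic algebra. In particular, it is not quasi-isomorphic to a finite-dimensional dg algebra with a non-degenerate symmetric invariant form of degree $-3$.
\end{cor}

\begin{proof}
The minimal model of a finite cyclic model would give a potential of $S$. This potential would be algebraic by Proposition \ref{trees}, hence stably polynomial by Lemma \ref{lagrange}.
\end{proof}

\begin{rem}\
\begin{itemize}
\item Theorem \ref{main} is consistent with \cite{BBJ, BBBJ}. Those results give an algebraic function for each dimension vector separately. What fails is that these functions can be taken to be the traces of a single noncommutative polynomial.
\item Each member of our collections has a polynomial potential on its own. For a point it is $x_1[x_2,x_3]$, in formal coordinates which make the volume form constant. The role of the other two objects is to detect that such coordinates are transcendental.
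\item We have not found a counterexample consisting of stable sheaves on a simply connected threefold. Nor do we know whether a potential can always be chosen so that its cyclic derivatives, rather than the potential itself, are algebraic. The primitive used in Proposition \ref{exact} is not available under that weaker assumption.
\end{itemize}
\end{rem}

\end{document}
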